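\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gld}{gl.dim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
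\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\ar}{\mathfrak{r}}

\begin{document}

\title{Silted algebras and shod torsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan and Zhou proved that a connected finite dimensional algebra over an
algebraically closed field is silted exactly when it is tilted or strictly
shod, and quasi-silted exactly when it is shod. We give a short proof of this
theorem. Its main step is an application of the five lemma, which shows that
certain torsion pairs over a bound quiver algebra remain torsion pairs when
the relations are dropped. No structure theory of shod algebras, quasi-tilted
algebras or hereditary categories is assumed.
\end{abstract}

\keywords{Silting complexes; Torsion pairs; Shod algebras; Path algebras.}

\maketitle

\section*{Introduction}

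The endomorphism algebra of a tilting module over a hereditary algebra is
called \emph{tilted} \cite{hr}. Every indecomposable module $X$ over a tilted
algebra satisfies $\pd X\le 1$ or $\id X\le 1$. Following Coelho and
Lanzilotta \cite{cl}, an algebra with this property is called \emph{shod}, and
\emph{strictly shod} if moreover its global dimension is three. Happel, Reiten
and Smal{\o} \cite{hrs} realized the shod algebras of global dimension at most
two as endomorphism algebras of tilting objects in hereditary abelian
categories. Buan and Zhou \cite{bz2} found that all shod algebras are obtained
once tilting objects are replaced by 2-term silting complexes. These complexes
are recalled in Section~\ref{sec:back}.

\begin{definition}[\cite{bz2}]
An algebra is \emph{silted} if it is isomorphic to $\End(\p)$ for a 2-term
silting complex $\p\in K^b(\proj H)$, where $H$ is a finite dimensional
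hereditary algebra. It is \emph{quasi-silted} if it is isomorphic to
$\End(\p)$ for a 2-term silting complex $\p\in D^b(\cH)$, where $\cH$ is an
$\Ext$-finite hereditary abelian category.
\end{definition}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 0.2]{bz2}}]\label{main}
For a connected finite dimensional algebra $A$ over an algebraically closed
field, the following hold.
\begin{itemize}
\item[(a)] $A$ is silted if and only if it is tilted or strictly shod.
\item[(b)] $A$ is quasi-silted if and only if it is shod.
\end{itemize}
\end{theorem}

The hard part is to produce a hereditary algebra from a strictly shod algebra.
We keep the plan of \cite{bz2}: tilt $\md A$ at a split torsion pair to obtain
$\md kQ/J$, drop the relations $J$, and tilt back. In \cite{bz2} the middle
step rests on a description of $Q$ and $J$. This is obtained by splitting a
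silting complex into three parts, proving that two factor algebras are
hereditary, and locating the minimal relations, with the help of the silting
theorem of \cite{bz1}. We replace all of this by Lemma~\ref{lem:path}, which
compares extensions over $kQ/J$ and over $kQ$, starting from the simple
modules. The relations are never determined, and the acyclicity of $Q$ comes
out at the end.

The proof in \cite{bz2} also quotes several structure theorems on shod and
quasi-tilted algebras \cite{cl,chu,hrs}. For part (b) it uses in addition
silting mutation and a theorem of Happel on hereditary categories with
projective objects. None of these is needed here. Beyond textbook material, we
use only two general results, Propositions~\ref{prop:hrs} and~\ref{prop:air}.
The facts about shod algebras in Section~\ref{sec:shod} are essentially known,
and we include short proofs.

We know of no earlier proof of Theorem~\ref{main} other than the original one,
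which is quoted in the recent papers \cite{dfp,py}. Silting complexes with
more terms are studied in \cite{allt}. Liu, Liu and Zhou \cite{llz} use
torsion pairs to characterize dg analogues of tilted and quasi-tilted
algebras. In the classical case their characterization concerns global
dimension at most two. We borrow the term \emph{shod torsion pair} from them.

Section~\ref{sec:back} collects the general tools. In Section~\ref{sec:key} we
characterize silted algebras by torsion pairs. Parts (a) and (b) of
Theorem~\ref{main} are deduced in Sections~\ref{sec:shod} and~\ref{sec:her},
and Section~\ref{sec:ex} follows the construction through an example.

\section{Background and notation}\label{sec:back}

We work over an algebraically closed field $k$, and all categories and
functors are $k$-linear. Unless stated otherwise, algebras and modules are
finite dimensional, and modules are right modules. We write $D=\Hom_k(-,k)$,
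and $\tau$ for the Auslander--Reiten translation. The categories $\add M$,
$\Fac M$ and $\Sub M$ consist of the summands, the quotients and the
subobjects of finite direct sums of copies of $M$, and $|M|$ is the number of
non-isomorphic indecomposable summands of $M$. For a torsion pair $(\T,\F)$,
the torsion subobject of $M$ is denoted by $tM$. The pair is \emph{split} if
$\Ext^1(\F,\T)=0$. In a module category this means that each indecomposable
module lies in $\T$ or in $\F$.

A \emph{2-term silting complex} over an algebra $\Lambda$ is a complex
$\p\in K^b(\proj\Lambda)$, concentrated in degrees $-1$ and $0$, which
satisfies $\Hom(\p,\p[1])=0$ and generates $K^b(\proj\Lambda)$ as a thick
subcategory. Let $\A$ be an abelian category which is $\Ext$-finite, meaning
that all $\Ext^i_\A(M,N)$ with $i\ge0$ are finite dimensional. As in
\cite{bz2}, an object $\p\in D^b(\A)$ is called a \emph{2-term silting
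complex} if
\begin{itemize}
\item[(S1)] $\Hom(\p,\A[i])=0$ for $i\ne0,1$;
\item[(S2)] $\Hom(\p,\p[1])=0$;
\item[(S3)] every $M\in\A$ with $\Hom(\p,M[i])=0$ for all $i$ is zero.
\end{itemize}
A 2-term silting complex over $\Lambda$ satisfies these conditions for
$\A=\md\Lambda$. In particular, silted algebras are quasi-silted.

The next three propositions are quoted.

\begin{proposition}[{\cite[Section I.2]{hrs}, \cite[Remarque 3.1.17]{bbd}}]
\label{prop:hrs}
Let $(\T,\F)$ be a torsion pair in an abelian category $\A$. Then
\[\D^{\le0}=\{Z\in D^b(\A)\mid H^0(Z)\in\T,\ H^i(Z)=0\text{ for }i>0\}\]
is the aisle of a t-structure. Its heart $\cC$ is an abelian category with a
torsion pair $(\F[1],\T)$, and the short exact sequences in $\cC$ are the
triangles with terms in $\cC$. For $Z,Z'\in\cC$, the natural map
$\Ext^i_\cC(Z,Z')\to\Hom(Z,Z'[i])$ is bijective for $i=1$ and injective for
$i=2$.
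\end{proposition}

We call $\cC$ the \emph{heart} of $(\T,\F)$.

\begin{proposition}[{\cite[Propositions 1.1, 3.3, Theorems 2.7, 3.2]{air}}]
\label{prop:air}
For a torsion pair $(\T,\F)$ in $\md\Lambda$, the following are equivalent:
\begin{itemize}
\item[(a)] $\T=\Fac M$ for some module $M$;
\item[(b)] $\F=\Sub N$ for some module $N$;
\item[(c)] $\T=\Fac H^0(\p)$ for some 2-term silting complex $\p$ over
$\Lambda$.
\end{itemize}
Moreover, every 2-term silting complex $\p$ over $\Lambda$ has
$|\p|=|\Lambda|$.
\end{proposition}

Such a torsion pair is called \emph{functorially finite}.

\begin{proposition}[{\cite[Chapters IV and VI]{ass}}]\label{prop:ass}
The following hold in $\md\Lambda$.
\begin{itemize}
\item[(a)] If $\pd M\le1$, then $\Ext^1(M,N)\cong D\Hom(N,\tau M)$. If
$\id N\le1$, then $\Ext^1(M,N)\cong D\Hom(\tau^{-1}N,M)$.
\item[(b)] Let $(\T,\F)$ be a torsion pair. An indecomposable $M\in\T$
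satisfies $\Ext^1(M,\T)=0$ if and only if $\tau M\in\F$. An indecomposable
$N\in\F$ satisfies $\Ext^1(\F,N)=0$ if and only if $\tau^{-1}N\in\T$.
\item[(c)] Let $T$ be partial tilting, that is, $\pd T\le1$ and
$\Ext^1(T,T)=0$. Then $|T|\le|\Lambda|$, with equality exactly when $T$ is
tilting. There is an exact sequence $0\to\Lambda\to E\to T^d\to0$ such that
$T\oplus E$ is tilting (Bongartz).
\item[(d)] If $T$ is tilting, then $\{N\mid\Hom(T,N)=0\}=\Sub\tau T$. If in
addition $\Lambda$ is connected, then so is $\End(T)$.
\end{itemize}
\end{proposition}

The following lemma goes back to Hoshino, Kato and Miyachi \cite{hkm}, and
appears in this setting in \cite[Section 4]{bz2}. We give a direct proof.

\begin{lemma}\label{lem:heart}
Let $\A$ be an $\Ext$-finite abelian category, let $\p\in D^b(\A)$ be a 2-term
silting complex, and put $h=\Hom(\p,-)$. Then
\[\T=\{M\in\A\mid h(M[1])=0\},\qquad \F=\{M\in\A\mid h(M)=0\}\]
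form a torsion pair with $\T=\Fac H^0(\p)$, whose heart is equivalent to
$\md\End(\p)$.
\end{lemma}

\begin{proof}
If $H^n(\p)$ is the highest non-zero cohomology of $\p$, then there is a
non-zero map $\p\to H^n(\p)[-n]$, so $n\le0$ by (S1). Hence
$h\cong\Hom(H^0(\p),-)$ on $\A$, and there is a triangle
$\p'\to\p\to H^0(\p)\to\p'[1]$ where $\p'$ has cohomology only in negative
degrees. We have $h(\p[1])=0$ by (S2) and $h(\p'[2])=0$ by (S1), so
$H^0(\p)\in\T$.

By (S1), the class $\T$ is closed under quotients and $\F$ under subobjects.
As $\T\cap\F=0$ by (S3), it follows that $\Hom(\T,\F)=0$. For $M\in\A$, let
$tM$ be the image of the map $H^0(\p)^d\to M$ given by a basis of $h(M)$. Then
$tM\in\T$ and $h(tM)\to h(M)$ is onto, whence $h(M/tM)=0$. So $(\T,\F)$ is a
torsion pair with $\T=\Fac H^0(\p)$.

Let $\cC$ be its heart. Since $\p\in\D^{\le0}$, the functor $h$ vanishes on
$\cC[-1]$. It also vanishes on $\D^{\le0}[1]$, whose objects are iterated
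extensions of objects in $\T[1]$ and in $\A[i]$ for $i\ge2$. Thus $h$ is exact
on $\cC$. Moreover, the truncation $\p\to G$ with $G\in\cC$ induces
isomorphisms $\Hom_\cC(G,-)\cong h|_\cC$ and $\End(\p)\cong h(G)\cong\End(G)$.
Since $\T\cap\F=0$, the functor $h$ kills no non-zero object of $\T$ or
$\F[1]$, and hence no non-zero object of $\cC$. Therefore $G$ is projective,
and for each $Z\in\cC$ the map $G^d\to Z$ given by a basis of $h(Z)$ has zero
cokernel. It follows that $\Hom_\cC(G,-)\colon\cC\to\md\End(G)$ is an
equivalence.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $\cC$ be the heart of a torsion pair $(\T,\F)$ in $\md\Lambda$. Then
$\F[1]=\Fac((\Lambda/t\Lambda)[1])$ in $\cC$. If $\Lambda\in\F$, then each
object of $\T$ is a subobject in $\cC$ of an object of $\F[1]$.
\end{lemma}

\begin{proof}
In both cases a module $M$ in the class considered admits an exact sequence
$0\to K\to L\to M\to0$ with $L=(\Lambda/t\Lambda)^d$. Here $K,L\in\F$.
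Rotating the associated triangle, we get an exact sequence
$0\to K[1]\to L[1]\to M[1]\to0$ in $\cC$ if $M\in\F$, and an exact sequence
$0\to M\to K[1]\to L[1]\to0$ if $M\in\T$.
\end{proof}

\section{Silted algebras and shod torsion pairs}\label{sec:key}

\begin{definition}
A torsion pair $(\T,\F)$ in $\md A$ is \emph{shod} if it is split, all modules
in $\T$ have injective dimension at most one, and all modules in $\F$ have
projective dimension at most one.
\end{definition}

An algebra with a shod torsion pair is evidently shod. The main result of this
section is the following.

\begin{proposition}\label{prop:key}
If $\md A$ has a functorially finite shod torsion pair $(\T,\F)$, then $A$ is
silted. If moreover $A\in\F$, then $A$ is tilted.
\end{proposition}

We prepare the proof with two lemmas. The first says that the two dimension
bounds change places in the heart.

\begin{lemma}\label{lem:swap}
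If $\cC$ is the heart of a shod torsion pair $(\T,\F)$ in $\md A$, then
$\Ext^2_\cC(\F[1],\cC)=0=\Ext^2_\cC(\cC,\T)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:hrs}, the groups $\Ext^2_\cC(\F[1],\F[1])$,
$\Ext^2_\cC(\F[1],\T)$ and $\Ext^2_\cC(\T,\T)$ embed in $\Ext^2_A(\F,\F)$,
$\Ext^1_A(\F,\T)$ and $\Ext^2_A(\T,\T)$, respectively. These three vanish by
assumption, and $(\F[1],\T)$ is a torsion pair in $\cC$.
\end{proof}

The second lemma is the central step of the paper.

\begin{lemma}\label{lem:path}
Let $B=kQ/J$, where $Q$ is a finite quiver and $J$ is an admissible ideal, and
put $H=kQ$. Let $(\X,\Y)$ be a torsion pair in $\md B$ with $\pd X_B\le1$ for
all $X\in\X$ and $\id Y_B\le1$ for all $Y\in\Y$. Then $H$ is finite
dimensional, $(\X,\Y)$ is a torsion pair in $\md H$, and the natural map
$\Ext^1_B(X,Y)\to\Ext^1_H(X,Y)$ is bijective for $X\in\X$ and $Y\in\Y$.
\end{lemma}

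\begin{proof}
The ring $H$ is hereditary, whether or not it is finite dimensional. Let $\ar$
be its arrow ideal. For $M,N\in\md B$, consider the natural maps
\[\phi^i\colon\Ext^i_B(M,N)\to\Ext^i_H(M,N),\qquad i\ge0.\]
If $M$ and $N$ are simple, then $\phi^0$ and $\phi^1$ are bijective, because
an extension of $M$ by $N$ over $H$ is annihilated by $\ar^2\supseteq J$. If
in addition $\pd M_B\le1$ or $\id N_B\le1$, then all $\phi^i$ are bijective,
since both sides vanish for $i\ge2$.

A composition factor of a module $X\in\X$ is the kernel of an epimorphism
between two quotients of $X$. These quotients lie in $\X$, so the composition
factor has projective dimension at most one. Dually, the composition factors
of modules in $\Y$ have injective dimension at most one. By the five lemma and
induction on length, all $\phi^i$ are therefore bijective whenever $M\in\X$ or
$N\in\Y$. This proves the last assertion, and it gives the following.
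\begin{itemize}
\item[$(*)$] Let $0\to N\to E\to M\to0$ be an exact sequence of $H$-modules
with $M,N\in\md B$. If $M\in\X$ or $N\in\Y$, then $E\in\md B$.
\end{itemize}

Now let $M$ be a finite dimensional $H$-module annihilated by a power of
$\ar$, so that its composition factors are $B$-modules. Choose $X\subseteq M$
maximal among the submodules lying in $\X$. By $(*)$, the class $\X$ is closed
under extensions over $H$, so $M/X$ has no non-zero submodule in $\X$. Take a
composition series $0=N_0\subset\dots\subset N_s=M/X$. If $N_j\in\Y$, then
$N_{j+1}$ is a $B$-module by $(*)$. Having no non-zero submodule in $\X$, it
lies in $\Y$. By induction, $M/X\in\Y$.

In particular $MJ^2=0$. Taking $M=H/\ar^m$ for all $m$, we find that
$J^2\subseteq\bigcap_m\ar^m=0$. As $J$ contains a power of $\ar$, the ideal
$\ar$ is nilpotent. Hence $H$ is finite dimensional, and the previous
paragraph applies to every $M\in\md H$. Since $\Hom_H(\X,\Y)=0$, the pair
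$(\X,\Y)$ is a torsion pair in $\md H$.
\end{proof}

It remains to tilt back. The comparison of two split torsion pairs used for
this is taken from \cite[Section 2]{bz2}.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\cC$ be the heart of $(\T,\F)$. By Proposition~\ref{prop:air},
Lemma~\ref{lem:heart} and Gabriel's theorem, there is an equivalence
$\Phi\colon\cC\to\md B$, where $B=kQ/J$ and $J$ is admissible. Let $(\X,\Y)$
be the image of $(\F[1],\T)$. By Lemma~\ref{lem:swap}, it satisfies the
hypothesis of Lemma~\ref{lem:path}. So it is a torsion pair over the finite
dimensional hereditary algebra $H=kQ$. It is functorially finite there, since
$\X=\Fac X$ for some $X$ by Lemma~\ref{lem:gen}. Thus $\X=\Fac H^0(\rr)$ for a
2-term silting complex $\rr$ over $H$. By Lemma~\ref{lem:heart}, the heart
$\cC'\subseteq D^b(H)$ of $(\X,\Y)$ is equivalent to $\md\End(\rr)$.

We claim that $\md A\simeq\cC'$. Each $A$-module has the form $N\oplus M$ with
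$N\in\F$ and $M\in\T$, and $\Hom_A(\T,\F)=0$. As $H$ is hereditary, each
object of $\cC'$ has the form $X\oplus Y[1]$ with $X\in\X$ and $Y\in\Y$, and
$\Hom(\Y[1],\X)=0$. So in both categories the morphisms are triangular
$2\times2$ matrices. Send $N\oplus M$ to $X\oplus Y[1]$, where $X=\Phi(N[1])$
and $Y=\Phi(M)$. On the diagonal entries of a morphism use $\Phi$, and on the
remaining entry use the bijection
\[\Hom_A(N,M)\cong\Ext^1_\cC(N[1],M)\cong\Ext^1_B(X,Y)\cong\Ext^1_H(X,Y)
\cong\Hom_{\cC'}(X,Y[1]).\]
This bijection is natural in $N$ and $M$, so composition is preserved. The
resulting functor is fully faithful and dense, which proves the claim.

Under $\md A\simeq\md\End(\rr)$, the module $A$ corresponds to a projective
generator. This has the form $\Hom(\rr,\rr')$ with $\add\rr'=\add\rr$. Then
$\rr'$ is a 2-term silting complex and $A\cong\End(\rr')$, so $A$ is silted.

Suppose that $A\in\F$. Since $H$ is hereditary, $\rr'\cong T\oplus P[1]$ for
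an $H$-module $T$ and a projective $H$-module $P$. From $\Hom(\rr',\X[1])=0$
we get $\Hom_H(P,\X)=0$. By Lemma~\ref{lem:gen}, every module in $\Y$ embeds
in a module in $\X$, so also $\Hom_H(P,\Y)=0$. Hence $P=0$. Now $T$ is partial
tilting with $|T|=|H|$, so it is tilting, and $A\cong\End_H(T)$ is tilted.
\end{proof}

For the converse we read Proposition~\ref{prop:hrs} in the other direction;
compare \cite[Section 3]{allt}.

\begin{proposition}\label{prop:conv}
If $A$ is quasi-silted, then $\md A$ has a shod torsion pair. If $A$ is
silted, then this pair can be chosen functorially finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:heart}, we may identify $\md A$ with the heart $\cC$ of a
torsion pair $(\T,\F)$ in a hereditary category $\cH$. Since $\Ext^i_\cH=0$
for $i\ge2$, we have
\[\Hom(\T,\F[2])=0,\qquad\Hom(\cC,\F[3])=0,\qquad\Hom(\T,\cC[2])=0.\]
By Proposition~\ref{prop:hrs}, these give the three conditions for
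$(\F[1],\T)$ to be a shod torsion pair in $\cC$. If $\cH=\md H$, then this
pair is functorially finite by Lemma~\ref{lem:gen}.
\end{proof}

\section{Shod algebras}\label{sec:shod}

In this section we find the torsion pairs to which Proposition~\ref{prop:key}
applies. Part (a) of the first lemma is from \cite{hrs}, and part (b) is from
\cite{cl}. Arguments by minimal length of the kind used here go back to
\cite[Section II.1]{hrs}.

\begin{lemma}\label{lem:exist}
If $A$ is shod, then
\begin{itemize}
\item[(a)] $\gld A\le3$;
\item[(b)] $\md A$ has a shod torsion pair.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a minimal projective resolution of a module $M$, and an
indecomposable summand $Z$ of the second syzygy $\Omega^2M\subseteq\rad P_1$.
The projection $\Omega^2M\to Z$ does not extend to $P_1$, so
$\Ext^2(M,Z)\ne0$. Hence $\pd Z\le1$, and so $\pd M\le3$.

(b) Let $\cU$ be the class of indecomposable modules of projective dimension
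at least two. They all have injective dimension at most one. We use the
following observation twice.
\begin{itemize}
\item[$(\dagger)$] If $0\to U\to E\to N\to0$ is a non-split exact sequence
with $U\in\cU$ and $\pd N\le1$, then some summand $E'\in\cU$ of $E$ has a
non-zero map to $N$.
\end{itemize}
Indeed $\pd E\ge2$, so $E$ has a summand $E'\in\cU$. If $E'$ mapped to zero in
$N$, then it would be a summand of $U$, hence equal to $U$, and the sequence
would split.

We claim that all quotients of modules in $\cU$ have injective dimension at
most one. Otherwise, choose a counterexample $U\in\cU$ of minimal length, and
then a quotient $N=U/K$ of minimal length with $\id N\ge2$. Then $N$ is
indecomposable, so $\pd N\le1$. Hence $\pd K\ge2$, and we can write
$K=K'\oplus K''$ with $K'\in\cU$. Since $\id U\le1$ and $\id K'\le1$, we have
$\id U/K'\le1$, and therefore $K''\ne0$. The sequence
\[0\to K'\to U/K''\to N\to0\]
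does not split, as $K'$ is not a summand of $U$. By $(\dagger)$, there is a
non-zero map $g\colon E'\to N$ with $E'\in\cU$ shorter than $U$. The image of
$g$ has injective dimension at most one by the choice of $U$, and so has its
cokernel by the choice of $N$. Then $\id N\le1$, a contradiction.

Let $\T$ be the smallest torsion class containing $\cU$, and let $\F$ be its
torsion-free class. The modules in $\T$ are filtered by quotients of modules
in $\cU$, so they have injective dimension at most one. If $N\in\F$, then
$\Hom(\cU,N)=0$. Hence $\pd N\le1$, and $(\dagger)$ gives $\Ext^1(N,\cU)=0$.
The functor $\Ext^1(N,-)$ is right exact, so it vanishes on $\T$. Thus
$(\T,\F)$ is split.
\end{proof}

In the next three lemmas, $(\T,\F)$ is any shod torsion pair in $\md A$. Let
$\cP$ be the set of indecomposable $M\in\T$ with $\Ext^1(M,\T)=0$, and let
$\I$ be the set of indecomposable $N\in\F$ with $\Ext^1(\F,N)=0$, both taken
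up to isomorphism. By Proposition~\ref{prop:ass}(b), we have $\tau M\in\I$ for
non-projective $M\in\cP$. Likewise, if $N\in\F$ is indecomposable and not in
$\I$, then $\tau^{-1}N$ is an indecomposable module in $\F$.

\begin{lemma}\label{lem:border}
The sets $\cP$ and $\I$ are finite. Let $M\to N$ be a non-zero map between
indecomposable modules.
\begin{itemize}
\item[(a)] If $M\in\I$ and $N\in\F$, then $N\in\I$.
\item[(b)] If $N\in\cP$ and $M\in\T$, then $M\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Any finite direct sum of modules in $\I$ is partial tilting, so $\I$ is
finite, and hence so is $\cP$. If $N\notin\I$ in (a), then $\tau^{-1}N$ lies
in $\F$ and has projective dimension at most one. This gives the contradiction
$D\Hom(M,N)\cong\Ext^1(\tau^{-1}N,M)=0$. Part (b) is dual.
\end{proof}

The module $T$ in the next proof is modelled on the canonical tilting module
of \cite{cl,chu}. See \cite{act} for its relation to functorial finiteness.

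\begin{lemma}\label{lem:finite}
If $A$ is connected and $A\notin\F$, then $(\T,\F)$ is functorially finite.
\end{lemma}

\begin{proof}
Let $V$ be the direct sum of the modules in $\I$, and put $T=V\oplus tA$.
Since the pair is split, $tA$ is a non-zero projective module,
$\Ext^1(T,\T)=0$, and $T$ is partial tilting. By Lemma~\ref{lem:border}(a),
\begin{equation}\label{eq:orth}
\Hom(T,N)=0\quad\text{for all indecomposable }N\in\F\text{ not in }\I.
\end{equation}
It suffices to prove that $T$ is tilting. For then
Proposition~\ref{prop:ass}(d) shows that each $N$ in \eqref{eq:orth} lies in
$\Sub\tau T=\Sub\tau V$. As $\Ext^1(V,\T)=0$ forces $\tau V\in\F$, we obtain
$\F=\Sub(V\oplus\tau V)$.

Take $0\to A\to E\to T^d\to0$ with $T\oplus E$ tilting, and note that
$\Ext^1(E,\T)=0$. Let $X$ be an indecomposable summand of $E$ which is not in
$\add T$. We show that $\Hom(T,X)=0=\Hom(X,T)$. Since $\End(T\oplus E)$ is
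connected and $T\ne0$, it then follows that no such $X$ exists, so that $T$ is
tilting.

If $X\in\T$, then $X$ is a non-projective module in $\cP$, so $\tau X\in\I$.
This is impossible, because $\Ext^1(X,\tau X)\ne0$ and $\Ext^1(E,T)=0$. Hence
$X\in\F$, and $\Hom(T,X)=0$ by \eqref{eq:orth}.

Next put $\Sigma=\cP\cup\I$, and note that $X\notin\Sigma$. Consider an
irreducible map $Z\to M$ with $M\in\Sigma$ and with $Z\notin\Sigma$
indecomposable. Lemma~\ref{lem:border}(b) excludes $Z\in\T$. So $Z\in\F$, and
there is an irreducible map from $M$ to $\tau^{-1}Z\in\F$. Then $M\in\I$, and
$\tau^{-1}Z\in\I$ by Lemma~\ref{lem:border}(a). Thus $Z\in\add\tau V$. As
$D\Hom(X,\tau V)\cong\Ext^1(V,X)=0$, we get $\Hom(X,Z)=0$.

Let $W$ be the direct sum of the modules in $\Sigma$. Every map $X\to M$ with
$M\in\Sigma$ factors through the minimal right almost split map to $M$. By the
previous paragraph, only the summands in $\Sigma$ contribute to this
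factorization. Therefore
\[\Hom(X,W)=\rad\End(W)\cdot\Hom(X,W),\]
and $\Hom(X,W)=0$ by Nakayama's lemma. Since $T\in\add W$, we are done.
\end{proof}

The last lemma takes the place of \cite[Theorem II.3.3]{hrs} in the original
proof.

\begin{lemma}\label{lem:two}
If $\gld A\le2$ and $(\T,\F)$ is functorially finite, then there is a
functorially finite shod torsion pair $(\T',\F')$ with $A\in\F'$.
\end{lemma}

\begin{proof}
Let $\cP_1=\{N\in\cP\mid\pd N\le1\}$. We claim that if $f\colon M\to N$ is
non-zero, with $M\in\T$ indecomposable and $N\in\cP_1$, then $M\in\cP_1$. Let
$K$ be the kernel and $L$ the image of $f$. By Lemma~\ref{lem:border}(b), the
module $M$ and all indecomposable summands of $L$ lie in $\cP$. So
$\Ext^1(L,tK)=0$, and a retraction $K\to tK$ extends to $M$. Then $tK$ is a
proper summand of $M$, hence zero. Thus $K\in\F$ and $\pd K\le1$. Also
$\pd L\le1$, because $\pd N\le1$ and $\pd N/L\le2$. So $\pd M\le1$, as
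claimed.

By the claim, moving the modules in $\cP_1$ from $\T$ to $\F$ yields a split
torsion pair $(\T',\F')$. It is shod, and $A\in\F'$ since $\cP_1$ contains the
indecomposable projectives in $\T$. Finally, if $\F=\Sub Y$, then
$\F'=\Sub(Y\oplus\bigoplus_{N\in\cP_1}N)$, and $\cP_1$ is finite.
\end{proof}

We can now prove part (a) of Theorem~\ref{main}.

\begin{theorem}\label{thm:silted}
The following are equivalent for a connected algebra $A$:
\begin{itemize}
\item[(a)] $A$ is silted;
\item[(b)] $\md A$ has a functorially finite shod torsion pair;
\item[(c)] $A$ is tilted or strictly shod.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): This is Proposition~\ref{prop:conv}.

(b)$\Rightarrow$(c): The algebra $A$ is shod, so $\gld A\le3$ by
Lemma~\ref{lem:exist}(a). If $\gld A\le2$, then $A$ is tilted by
Lemma~\ref{lem:two} and Proposition~\ref{prop:key}.

(c)$\Rightarrow$(a): The minimal projective resolution of a tilting module is
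a 2-term silting complex, so tilted algebras are silted. Let $A$ be strictly
shod, and take a shod torsion pair $(\T,\F)$ by Lemma~\ref{lem:exist}(b). If
$A\in\F$, then all submodules of projective modules lie in $\F$, which gives
$\gld A\le2$. So $A\notin\F$, and $A$ is silted by Lemma~\ref{lem:finite} and
Proposition~\ref{prop:key}.
\end{proof}

\section{Hereditary abelian categories}\label{sec:her}

Part (b) of Theorem~\ref{main} now follows quickly. The second case in the
proof is the construction of \cite[Section II.2]{hrs}.

\begin{theorem}
A connected algebra $A$ is quasi-silted if and only if it is shod.
\end{theorem}

\begin{proof}
Quasi-silted algebras are shod by Proposition~\ref{prop:conv}. Conversely, let
$A$ be shod, and take a shod torsion pair $(\T,\F)$ by
Lemma~\ref{lem:exist}(b). If $A\notin\F$, then $A$ is even silted, by
Lemma~\ref{lem:finite} and Proposition~\ref{prop:key}.

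Suppose that $A\in\F$, so that $\gld A\le2$, and let $\cC$ be the heart of
$(\T,\F)$. Then $\Ext^2_\cC(\T,\F[1])$ embeds in $\Ext^3_A(\T,\F)=0$. Together
with Lemma~\ref{lem:swap}, this shows that $\cC$ is hereditary. It is
$\Ext$-finite by Proposition~\ref{prop:hrs}. The object $G=A[1]$ lies in
$\cC$, and for $Z\in\cC$ we have
\[\Hom_\cC(G,Z)\cong H^{-1}(Z),\qquad\Ext^1_\cC(G,Z)\cong H^0(Z).\]
Regard $G$ as a stalk complex in $D^b(\cC)$. It satisfies (S1) because $\cC$
is hereditary, and (S2) and (S3) by these two formulas. Since
$\End_\cC(G)\cong A$, the algebra $A$ is quasi-silted.
\end{proof}

\section{An example}\label{sec:ex}

We apply the construction to the strictly shod algebra of
\cite[Section 5]{bz2}. Let $A$ be given by the quiver
$1\leftarrow2\leftarrow3\leftarrow4$, with all paths of length two as
relations. Write $S_i$ and $P_i$ for the simple and the indecomposable
projective module at a vertex $i$. Then $\cU=\{S_3,S_4\}$, and
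Lemma~\ref{lem:exist} produces the pair
\[\T=\add(S_3\oplus P_4\oplus S_4),\qquad
\F=\add(S_1\oplus P_2\oplus S_2\oplus P_3).\]
It is functorially finite, and $tA=P_4$. The simple objects of its heart are
$a=P_3[1]$, $b=S_4$, $c=S_3$ and $d=S_1[1]$. The non-zero groups $\Ext^1_\cC$
between them are $\Hom_A(P_3,S_3)$, $\Ext^1_A(S_4,S_3)$ and
$\Ext^2_A(S_3,S_1)$, each of dimension one. So $Q$ is the quiver of type $D_4$
with arrows
\[a\to c,\qquad b\to c,\qquad c\to d.\]
The ideal $J$ is generated by the path $b\to c\to d$, although the
construction does not require us to know this. Over $H=kQ$ we find
$\X=\Fac(P_a\oplus P_d)$ and
\[\rr\cong P_d\oplus P_a\oplus S_a\oplus P_b[1].\]
The maps $P_d\to P_a\to S_a\to P_b[1]$ give the arrows of $\End(\rr)\cong A$.
Thus we recover the complex exhibited in \cite{bz2}.

\end{document}
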